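# Wetting in the planar Potts model at its first-order transition: convex domains, several colours, and logarithmic width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dober, Glazman and Ott proved that, for q > 4 at the transition point, the two horizontal order–order interfaces in a square converge to a Brownian watermelon and have width O(log¹¹¹ n). We extend this theorem to convex domains, all directions, and several boundary colours. We reduce the width to O(log n), which is optimal for the FK interfaces. We also prove their conjecture on the three-coloured triangle and identify the limit as three independent Brownian excursions.

## 1. Introduction

### Previous results

For q > 4, the Potts model on ℤ² has a discontinuous transition [DGHMT]. The strongest results on its interfaces at T_c(q) are due to Dober, Glazman and Ott. Both concern horizontal interfaces in a square of side 2n.

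- The order–disorder interface converges to a Brownian bridge and has width O(log² n) [DGO1].
- The two order–order interfaces converge to two non-intersecting Brownian bridges and have width O(log¹¹¹ n) [DGO2, Theorems 1.1 and 1.2].

It is remarked in [DGO1] that the method adapts to rotated boxes, but that other geometries require excluding boundary wetting. In [DGO2, §1.5] it is conjectured that a triangle with three differently coloured sides is filled by the disordered phase, apart from boundary layers of width √n. Other recent work in this regime [MM, D2] concerns bulk quantities. For analogous theorems away from T_c, see [CIV, IOVW, D1].

### Setting

Fix a real q > 4 and p = √q/(1+√q). Let Ω ⊂ ℝ² be bounded, open and convex. Distinct points x₁,…,x_k ∈ ∂Ω, with k ≥ 2, divide ∂Ω into arcs I_i from x_i to x_{i+1}. We assume:

**(H)** The line through x_i and x_{i+1} meets $\overline\Omega$ only in the chord [x_i, x_{i+1}].

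Thus each chord either crosses Ω or is a full straight side of Ω. An arc is *flat* if it equals its chord.

Take a simple circuit in ℤ², divided into vertex-disjoint paths A₁,…,A_k, with A_i at bounded Fréchet distance from nI_i. Declare each arc *wired* or *free*. The edges of a wired A_i are open, and all edges touching a free A_i are closed. Let ℙ_n be the FK measure on the edges inside the circuit, conditioned on no two wired arcs being connected. For integer q, this represents the Potts model with distinct colours on the wired arcs.

Let 𝒞_i be the cluster of A_i, with 𝒞_i = A_i for a free arc. For a wired arc, the *interface* γ_i is the curve of the loop representation that joins the two ends of A_i along the boundary of 𝒞_i.

For chord i, use orthonormal coordinates (s,y) in which the dilated chord is [0,L]×{0} and the arc lies in {y ≥ 0}. Here L = n|x_{i+1}−x_i|. *Rescaling* is the map

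$$(s,y)\mapsto (t,u)=\big(s/L,\ y/\sqrt{\chi L}\big).$$

The constant χ > 0 is defined in Proposition 2. It depends only on q and the direction of the chord. When k = 2, we state limits in the coordinates of the first arc.

### Results

**Theorem A.**

**(a)** The rescaled interfaces converge jointly in law, in Hausdorff distance, to the graphs of the following processes.

- Suppose k = 2 and both arcs are wired. The limit is the Brownian watermelon with two bridges if the chord crosses Ω. It is a pair of non-intersecting Brownian excursions into Ω if the chord is a side.
- In all other cases the limits are independent. Each is a standard Brownian bridge if its chord crosses Ω, and a standard Brownian excursion into Ω if its chord is a side.

**(b)** For every κ there is C such that, for large n, with probability at least 1−n^{−κ},

$$|y(z)-y(z')|\le |s(z)-s(z')|+C\log n\qquad\text{for all }z,z'\in\gamma_i .$$

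**(c)** If chord i is parallel to a lattice axis, then with probability tending to one, γ_i contains two points with the same s-coordinate at distance at least c log n.

**(d)** Let k ≥ 3 and a_n/√n → ∞. Consider the edges in the polygon with vertices nx₁,…,nx_k at distance at least a_n from its boundary. Their law is within o(1), in total variation, of the infinite-volume free measure.

**Theorem B.** Let q ≥ 5 be an integer and k ≤ q. Let all arcs be wired, with A_i of colour i. Consider the Peierls contour that joins the ends of A_i and separates colour i from the other colours, with either convention at diagonal contacts. In the Edwards–Sokal coupling, it lies within C(κ) log n of γ_i with probability at least 1−n^{−κ}. Hence (a) and (b) also hold for these contours.

Take Ω = (−1,1)² with marked points (±1,0). The envelopes in [DGO2] are, up to O(1), the extreme heights of the interfaces in each column. We therefore recover both main theorems of [DGO2], with log n in place of log¹¹¹ n. Part (c) shows that this order is optimal for the FK interfaces. For a triangle with its three corners marked, (a), (d) and Theorem B prove the conjecture above.

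The proof uses the infinite-volume results of [DGO1] listed below, and no result of [DGO2]. We first build one FK Gibbs measure with a Brownian interface in a prescribed direction. All boundaries, and all interactions between interfaces, are then handled by monotonicity in the FK model itself.

## 2. Tools

Write Λ_m = [−m,m]², and let D_m be the disc of radius m about the origin. We identify faces with dual vertices.

For an edge set E and a vertex set W, let φ_E^W be the FK measure on E with W wired and no other wiring. It is increasing in E and in W. A *boundary vertex* of E is incident both to E and to a lattice edge outside E. We use the domain Markov property, finite energy, comparison of boundary conditions and self-duality [G].

Throughout, r is a large multiple of log n, or of log N in Section 3. A statement holds *w.o.p.* (with overwhelming probability) if, for every κ, taking this multiple large enough makes its failure probability at most n^{−κ} for large n. Polynomially many such statements can be combined. Constants multiplying r do not depend on κ.

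### Quoted results

**(F1)** [DGHMT] Under the free measure φ⁰, cluster diameters have exponential tails. By duality, so do dual cluster diameters under the wired measure φ¹.

The standard monotone coupling gives the following consequence. If E contains the d-neighbourhood of a finite edge set F, then

$$\|\phi_E^\varnothing|_F-\phi^0|_F\|_{TV}\le C|F|e^{-cd}.\tag{1}$$

Define λ > 0 by √q = 2cosh λ, and put **c** = 2cosh(λ/2). The self-dual Ashkin–Teller random-cluster model is the measure on pairs of edge sets η ⊂ η′ with weight

$$(\mathbf c-2)^{|\eta'\setminus\eta|}\,2^{\#(\eta^*)+\#(\eta')}.$$

Here # counts clusters and * denotes the dual configuration.

**(F2)** [DGO1, §3, in particular Theorem 3.3] This model has a unique infinite-volume measure Φ, which is positively associated. The cluster diameters of η and of (η′)* have exponential tails. Under any boundary condition on Λ_{2m}, the law in Λ_m is within Ce^{−cm} of Φ in total variation.

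Assign spins σ = ±1 to the clusters of η′ and of η*. Give the infinite cluster of η′ spin +, the infinite cluster of η* spin ς, and all other clusters independent uniform spins. Then sample the edges e = xx′, with dual edges e* = ff′, independently:

$$P(\omega_e=1\mid\sigma)=\begin{cases}1,&\sigma_f\ne\sigma_{f'},\\ 0,&\sigma_x\ne\sigma_{x'},\\ e^{\lambda\sigma_x\sigma_f/2}/\mathbf c,&\text{otherwise.}\end{cases}\tag{2}$$

**(F3)** [GP, §§6–7] The law of ω is φ¹ if ς = +, and φ⁰ if ς = −. (The spins encode the flat six-vertex states with heights {0,1} and {−1,0}, and (2) is the coupling of [BKW].)

**(F4)** [DGO1, §7, Theorem 7.1] For every unit vector v there are probability measures p_L, p_0, p_R on finite connected graphs with an initial and a final vertex, with the following properties.

- Their diameters have exponential tails.
- The displacement under p_0 is directed, aperiodic and non-degenerate, and its mean is a positive multiple of v.
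- Let x be at bounded distance from ℝ₊v. Weight a concatenation of pieces by p_L p_0⋯p_0 p_R, sum over the number of pieces, and condition on total displacement x. The resulting law is within Ce^{−c|x|}, in total variation, of the law of the η-cluster of 0 under Φ(· | 0 ↔ x in η).

### A comparison lemma

**Lemma 1.** Let E′ ⊂ E, and let μ be a mixture of FK measures on E′ with arbitrary boundary conditions. Let S be the set of boundary vertices of E′ outside W. One can couple ω ∼ μ and $\bar\omega\sim\phi_E^W$ so that $\omega\le\bar\omega$ on all edges of E′ that do not touch the ω-cluster of S.

*Proof.* Reveal the cluster of S in E′ and the edges touching it. On the set E″ of remaining edges, only vertices of W can be wired. So the conditional law on E″ is dominated by φ_{E″}^W, which is dominated by the marginal of φ_E^W. ∎

Fix a wired arc i. Put B = ⋃_{j≠i}𝒞_j, and let E be the set of edges of the domain that do not touch B. Then

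$$\text{given }(\mathcal C_j)_{j\ne i},\text{ the configuration on }E\text{ has law }\phi_E^{A_i}.\tag{3}$$

Since B is connected, the dual configuration has law $\phi_{E^*}^{B^*}$, where B* is the set of faces touching B. The faces along γ_i belong to the dual cluster of B*.

## 3. A reference measure in every direction

**Proposition 2.** Fix orthonormal coordinates (s,y). There are χ > 0 and laws μ_N of pairs (ω,X), where X is a continuous function, with the following properties.

1. For every edge set E in D_N, the conditional law of ω on E, given ω outside E, is an FK measure.
2. X(N·)/√(χN) converges in law to a Brownian bridge on [−10,10].
3. For every δ ∈ (0,1], w.o.p. the pair is *regular*, meaning that:
   - **(R1)** |X(s)−X(s′)| ≤ δ|s−s′|+r for all s, s′, and |X| ≤ N^{2/3};
   - **(R2)** in D_{4N}, the set {y ≥ X(s)+r} contains no dual-open path of diameter at least r, and {y ≤ X(s)−r} contains no open path of diameter at least r.

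*Proof.* As in [DGO1], the interface will follow a long η-cluster.

**Step 1: the cluster.** Let a and b be lattice points nearest to (−10N,0) and (10N,0). Sample (η,η′) from Φ(· | a ↔ b in η), and let 𝒦 be the η-cluster of a. Couple 𝒦 with the concatenation in (F4). For integer s ∈ [−10N,10N], let X(s) be the height of the first endpoint of a piece with abscissa at least s, or 0 if there is none. Interpolate linearly and extend by constants.

By the local limit theorem, the conditioning in (F4) has probability at least cN^{−1/2}. Cramér's bounds for the unconditioned walk therefore show that, w.o.p., (R1) holds and 𝒦 lies within r of the graph of X. By enlarging r, we may assume that both hold with r/1000 in place of r.

Item 2 is the invariance principle for directed random walk bridges [K, CIV]. The constant χ is the transverse variance of a step divided by its mean longitudinal displacement.

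By positive association, w.o.p. (η′)* has no path of diameter r in D_{5N}. During this proof we include this in the regular event.

**Step 2: spins and loops.** Let π be a simple lattice path from a to b following the lower half of the circle of radius 10N. Sample spins as in (F3), with ς = +. Choose a simple η-open path ζ from a to b, and flip the spin of every face around which ζ∪π winds an odd number of times. Finally, sample ω by (2). Call the joint law P.

Given (η,η′), the spins are uniform among those that are + far out on both infinite clusters and satisfy:

- σ_x = σ_{x′} if e ∈ η′;
- σ_f = σ_{f′} if e ∉ η and e ∉ π;
- σ_f = −σ_{f′} if e ∉ η and e ∈ π.

These constraints are solvable exactly when no circuit of η* separates a from b. Under local modifications, the number of solutions is thus proportional to $2^{\#(\eta^*)+\#(\eta')}\mathbf 1_{a\leftrightarrow b}$. As in the Edwards–Sokal coupling, it follows that (η,η′,σ) is Gibbs for the weight $(\mathbf c-2)^{|\eta'\setminus\eta|}$ subject to these local constraints.

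Sum over the states of an edge off π. The result is **c** if both pairs of spins agree, 1 if exactly one pair agrees, and 0 otherwise. By (2), the pair (σ,ω) is therefore Gibbs in D_{5N} for the edge weights

$$\mathbf 1_{\sigma_x=\sigma_{x'}}\,e^{\lambda\sigma_x(\sigma_f+\sigma_{f'})/4}\ \ (e\text{ open}),\qquad \mathbf 1_{\sigma_f=\sigma_{f'}}\,e^{-\lambda\sigma_f(\sigma_x+\sigma_{x'})/4}\ \ (e\text{ closed}).$$

Orient the loops of ω so that the primal vertex is on the left exactly when the adjacent primal and dual spins agree. The indicators say that this orientation is consistent along each loop. The exponentials give weight e^{λ/4} to each right quarter-turn and e^{−λ/4} to each left quarter-turn, as in [BKW].

**Step 3: the two phases.** Condition on 𝒦 and X satisfying the bounds of Step 1. Let z ∈ D_{4N} satisfy |y(z)−X(s(z))| ≥ r, and put m = r/100. The box z+Λ_{4m} avoids 𝒦. By (F2), the law of (η,η′) in z+Λ_{2m} is within Ce^{−cm} of Φ.

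Suppose a finite cluster of η′ or η* joins a point z′ ∈ z+Λ_m to the boundary of z+Λ_{2m}. It is surrounded by a circuit of (η′)* or η. This circuit crosses the vertical ray from z′ directed away from the graph, say at distance d from z′, and its diameter is at least max(d,m). The distance to 𝒦 grows linearly along this ray. Applying (F2) and summing over d and z′ bounds the probability by Ce^{−cm}. The same bound holds under Φ.

So, up to an error Ce^{−cm}, the spins in z+Λ_m are distributed as in (F3). The sign is ς = + above the graph and, because of the flip, ς = − below it. Now (F3), (F1) and a union bound give (R2).

**Step 4: the FK property.** The *tile* of an edge e is the square with diagonals e and e*. Let R_j be the union of the tiles centred in D_{jN}. For j = 1,2, let 𝒯_j be the event that at most two loop segments cross the annulus R_{j+1}∖R_j.

Condition on ω outside R_j, with 𝒯_j occurring, and on the spins on and outside ∂R_{j+1}. Sum over the orientations inside R_{j+1}. Each closed loop receives the weight e^λ+e^{−λ} = √q.

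Now consider the strands with endpoints on ∂R_{j+1}. At most one of them reaches R_j, so the pairing of their endpoints does not depend on ω in R_j. The total turning of a simple strand is determined by its endpoints, so the strands contribute a constant factor. The conditional weight of ω in R_j is thus proportional to $(\sqrt q)^{\text{number of loops}}$, which defines an FK measure.

It remains to show that 𝒯₁ holds w.o.p. We can then take μ_N = P(· | 𝒯₁).

**Step 5: only two segments cross.** Let ℬ be the event that some open or dual cluster of the configuration restricted to R₂∖R₁ crosses this annulus and lies in the strip {|y| ≤ 2N^{2/3}}.

A loop segment has an open path on one side and a dual-open path on the other. On the regular event, all crossing segments therefore lie in {|y| ≤ N^{2/3}+Cr}. If 𝒯₁ fails, they cut the annulus into at least four sectors, and at most two of these leave the strip. Hence ℬ occurs.

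We claim that ℬ has probability at most e^{−cN} under every FK measure on R₂. By duality, consider an open cluster. Close the O(N^{2/3}) edges lying within distance 3 of both the strip and ∂R₁∪∂R₂. This creates a cluster of diameter at least N/2 that does not touch ∂R₂. Given the clusters of ∂R₂, the remaining edges have a free law. So (F1) and finite energy give the bound $e^{CN^{2/3}-cN}$, which proves the claim. By Step 4,

$$P(\mathcal B\cap\mathcal T_2)\le e^{-cN}.$$

Finally, on the regular event we can create 𝒯₂ without changing ω in R₂. The circle of radius 5N/2 comes within O(r) of the graph only in two regions of diameter O(r). By (R2) and duality, an open path follows the upper arc from one region to the other, and a dual-open path follows the lower arc.

Each region is surrounded by an η′-circuit of diameter O(r) that meets both paths. Follow this circuit from the open path until just before it first crosses the dual path, and open these edges in ω. We obtain a closed curve around the annulus made of open edges, dual-open edges, and two steps from a vertex to an adjacent face. Loops can cross this curve only at those two steps, so 𝒯₂ holds.

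Given (η,η′,σ), the edges of ω are independent, and each edge of η′ is open with probability at least e^{−λ/2}/**c**. The modification affects O(r²) edges. Hence

$$P(\mathcal B\cap\text{regular})\le e^{Cr^2}P(\mathcal B\cap\mathcal T_2)\le e^{-c'N}.\qquad∎$$

## 4. Clusters of wired sets stay in cones

**Lemma 3.** Fix M. Let 𝒴 ⊂ 𝒴′ be cones with apex 0, common unit axis e, and half-angles 0 < θ < θ′ < π/2. Uniformly over z ∈ ℝ², E ⊂ z+Λ_{Mn} and W ⊂ z+𝒴, w.o.p. under φ_E^W the cluster of W lies within Cr of z+𝒴′.

By moving the apex, the conclusion also holds when W lies within O(r) of z+𝒴.

*Proof.* Up to a bounded shift, take z = 0. By monotonicity, replace W by the connected set of lattice points within distance 2 of 𝒴∩Λ_{Mn}. Put

$$U_h=(\mathcal Y'-he)\cap\Lambda_{2Mn}\cap\mathbb Z^2.$$

Let ψ_h be the free FK measure on U_h with the edges inside W open, and let 𝒞 be the cluster of W. For some h₀ = O(n), the measure ψ_{h₀} dominates the original one. We claim that for a large constant C₂,

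$$\mathcal C\subset U_{h/2}\quad\text{w.o.p. under }\psi_h,\text{ uniformly for }C_2r\le h\le h_0.\tag{4}$$

Assume this, and reveal the clusters of U_h∖U_{h/2}. If they avoid W, the conditional law of 𝒞 is dominated by its law under ψ_{h/2}. So for every set U,

$$\psi_h(\mathcal C\not\subset U)\le\psi_h(\mathcal C\not\subset U_{h/2})+\psi_{h/2}(\mathcal C\not\subset U).$$

Iterating O(log n) times with U = U_{C₂r} proves the lemma.

To prove (4), choose coordinates in which one side of 𝒴 is the positive s-axis and e = (cos θ, sin θ). Since θ+θ′ < π, there are C₁, c₁ > 0 such that

$$y\ge c_1|s|\quad\text{on }U_h\cap\{s\le -C_1h/2\}.\tag{5}$$

Choose δ small compared with c₁, θ′−θ and (sin θ)/C₁. The point

$$w=\big(-C_1h,\ -\tfrac h4\sin\theta\big)$$

is at distance at least ch from U_h.

Take the reference measure for the direction of slope −2δ, with the ordered phase above. Use the tolerance δ/2 in (R1), and let N be a large multiple of n. Let G_x be the event that the disc of radius 20r about x contains both an open and a dual-open path of diameter at least r.

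On the regular event, G_x occurs at the lattice point nearest to the point of the graph over 0. There are O(N) possible such points, so μ_N(G_x) ≥ c/N for some x with |x| ≤ N^{2/3}+1. Translate x to within distance 1 of w, and condition on G_x.

For large C₂, this event depends only on edges away from U_h. So the law on U_h is still a mixture of FK measures. Regularity still holds w.o.p., and it forces the graph to pass within Cr of w. The graph therefore stays within Cr of the double cone formed by the lines through w with slopes in [−3δ,−δ].

We have W ⊂ {y ≥ −2}. Together with (5), this shows that W lies at distance at least ch above the double cone. By (R2), the dual clusters of faces touching W stay within Cr of W.

Apply Lemma 1 to the dual configurations. The dual of ψ_h is wired along the outer boundary of U_h, so S consists of faces touching W. Thus, away from the dual clusters just described, every edge outside W that is open in the ψ_h-sample is open in the reference sample. By (R2), 𝒞 cannot extend more than Cr below the graph.

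Consequently, points of 𝒞 with s ≥ −C₁h satisfy

$$y\ge-\tfrac h4\sin\theta-3\delta(s+C_1h)-Cr\ \ge\ -\tfrac{3h}8\sin\theta-3\delta s .$$

By (5), the last bound also holds for s < −C₁h. Repeat the argument for the other side of 𝒴. The two half-planes intersect in a cone with half-angle θ+arctan 3δ ≤ θ′ and apex −h′e, where h′ ≤ 3h/8. This proves (4). ∎

## 5. Confinement and width

At an endpoint of chord i, measure angles from the chord, positively towards I_i. Let Σ[α,β] be the sector of angles between α and β, with apex at the dilated endpoint. The tangent cone of nΩ is Σ[−β₋,β₊], where β₋+β₊ ≤ π.

**Lemma 4.** For every small δ > 0, w.o.p. the following hold.

1. At each endpoint of chord i, 𝒞_i lies within Cr of Σ[−δ, β₊+δ].
2. γ_i ⊂ {|y| ≤ 3δ min(s, L−s) + Cr}.

*Proof.* If β₋ = 0, item 1 holds for the whole domain. Otherwise β₊ < π, and item 1 follows from (3) and Lemma 3.

For k ≥ 3, let Δ_j be the isosceles triangle on chord j with base angles δ, pointing away from I_j. Item 1 gives

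$$\mathcal C_j\text{ lies within }Cr\text{ of }n\,(\operatorname{conv} I_j\cup\Delta_j).\tag{6}$$

By (H), for small δ and j ≠ i, the set conv I_j ∪ Δ_j lies on the inner side of the line of chord i. It touches that line at most at x_i or x_{i+1}.

So for every k ≥ 2, the set B in (3) lies within Cr of Σ[−β₋−δ, δ]. If β₊ > 0, the dual form of Lemma 3 places the dual cluster of B* within Cr of Σ[−β₋−2δ, 2δ]. If β₊ = 0, this holds trivially. The curve γ_i is adjacent both to this dual cluster and to 𝒞_i. It therefore lies within Cr of Σ[−δ,2δ] at each endpoint, which gives item 2. ∎

**Proof of Theorem A(b).** Fix a small δ. Let z and w be vertices of the domain in the region of Lemma 4(2), with

$$y(w)\le y(z)-|s(w)-s(z)|-C_4r,\tag{7}$$

where C₄ is large. It suffices to show that, w.o.p., they are not both vertices of 𝒞_i along γ_i. If s(z) ∉ [2r, L−2r], no such pair exists. So assume s(z) ∈ [2r, L−2r].

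Every x ∈ A_i satisfies

$$y(x)\ge y(z)-\tfrac12|s(x)-s(z)|-C_3r.\tag{8}$$

For a flat arc, this holds because y(z) ≤ C and y(x) ≥ −C. For a non-flat arc, convexity gives y(x) ≥ 3δ min(s(x), L−s(x)) − C when δ is small, and (8) follows from the position of z.

Define the vertex set

$$V=\{x:\ |s(x)-s(z)|\le r,\ \ y(x)\ge y(z)-(C_3+2)r\}.$$

By (8), A_i∖V splits into a part A_L to the left of V and a part A_R to its right. Let ℒ and ℛ be the sets of vertices joined to A_L and to A_R, respectively, by open paths avoiding V.

Suppose z lies along γ_i. Then ℒ∩ℛ = ∅. Indeed, an open path from A_L to A_R avoiding V passes below z. Together with A_i, it would enclose all faces of the domain at z. But one of those faces is dual-connected to the outside of the domain.

Hence w ∉ ℒ or w ∉ ℛ. Condition on the other boundary clusters, and reveal ℒ and the edges touching it. In the boundary condition for the remaining edges, only vertices of V∪A_R can be wired. If w ∈ 𝒞_i∖ℒ, then w is joined to V∪A_R by these remaining edges. Writing E₀ for the set of all edges of the domain, we obtain

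$$\mathbb P_n(w\in\mathcal C_i\setminus\mathcal L)\le\phi_{E_0}^{V\cup A_R}(w\leftrightarrow V\cup A_R).$$

By (8), V∪A_R lies within Cr of the cone z+{s ≥ 0, y ≥ −s/2}. By (7), w is at distance at least cC₄r from a slightly wider cone. For large C₄, Lemma 3 shows that w.o.p. w ∉ 𝒞_i∖ℒ. The same argument applies to ℛ. A union bound over z and w completes the proof. ∎

## 6. The scaling limit

For sets Z_n and a function f:[0,1] → [−∞,∞), write Z_n ⪯ f if every limit point (t,u) of the rescaled sets with u ∈ (−∞,+∞] satisfies t ∈ [0,1] and u ≤ f(t). For random objects, this means that the relation holds almost surely in some coupling.

A *floor* is a continuous function or the function ⊥, which equals 0 at t = 0,1 and −∞ elsewhere. A *ceiling* is a continuous function or +∞. By (H), every finite limit point of the rescaled domain has t ∈ [0,1].

**Proposition 5.** Let f < g be a floor and a ceiling, and let a satisfy f < a < g at t = 0,1. Let the edge sets E_n and the sets T_n lie within bounded distance of nΩ. Suppose that:

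1. every boundary vertex of E_n outside W_n is within distance 2 of T_n, and T_n ⪯ f;
2. every finite limit point of the rescaled E_n with 0 < t < 1 satisfies u ≤ g(t).

Under $\phi_{E_n}^{W_n}$, let Z_n be the set of faces joined by dual-open paths in E_n* to within distance 2 of T_n. Then Z_n ⪯ Y, where Y is a Brownian bridge from a to a conditioned on f < Y < g.

*Proof.* Take μ_N with N a large multiple of L. The rescaled function $\hat X$ converges to a Brownian bridge on an interval whose interior contains [0,1].

For small ε > 0, define two compact subsets of the rescaled plane, omitting points with infinite coordinates:

$$Q^-=\{(-\varepsilon,a),(1+\varepsilon,a)\}\cup\{(t,f(t)):0\le t\le1\},$$

$$Q^+=\{(-\varepsilon,a+\varepsilon),(1+\varepsilon,a+\varepsilon)\}\cup\{(t,g(t)+\varepsilon):\varepsilon\le t\le1-\varepsilon\}.$$

Let H_ε be the event that $\hat X$ passes strictly above Q⁻ and strictly below Q⁺. For the limiting bridge, this event has positive probability and its boundary has probability zero.

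Undo the rescaling and consider the n^{1/4}-neighbourhoods of Q⁻ and Q⁺. Let G be the event that the first contains no open path of diameter at least r, and the second contains no dual-open path of diameter at least r. By duality, a square of side 2r contains a path of at least one of these two types. So regularity gives μ_N(G △ H_ε) → 0.

Obtain E′ from E_n by deleting the edges within 2n^{1/4} of Q⁻. By hypothesis 2 and (H), the neighbourhood of Q⁺ avoids E_n for large n. Thus G depends only on edges outside E′, and μ_N(· | G) is a mixture of FK measures on E′.

Apply Lemma 1. By hypothesis 1, its set S satisfies S ⪯ f. With conditional probability tending to one, the sets S and T_n and the deleted edges all lie at least n^{1/3} below the graph. By (R2), the cluster of S then stays within r of S.

Above the graph, every dual-open edge of the $\phi_{E_n}^{W_n}$-sample is therefore dual-open in the reference sample. A face of Z_n more than Cr above the graph would start a dual-open path forbidden by (R2). So, with probability tending to one, Z_n lies below X+Cr.

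As ε → 0, the limiting bridge conditioned on H_ε converges in law, and the restriction of the limit to [0,1] is Y. Letting ε tend to zero slowly with n and applying Skorokhod's theorem proves the proposition. ∎

By (3), Proposition 5 has two uses for a wired arc i.

- **(P)** Take W_n = A_i and T_n = B. This bounds γ_i from above in the coordinate y of arc i.
- **(D)** Work on the dual lattice, with W_n = B* and T_n = A_i. This bounds 𝒞_i, and hence γ_i, from above in the coordinate −y. Here A_i ⪯ 0 if I_i is flat, and A_i ⪯ ⊥ otherwise.

We also need a sandwich principle. Let Γ be a subsequential limit of one or several rescaled interfaces, with the u-axis compactified. Suppose Γ can be coupled below a continuous process Y″ and above a process Y′ with the same law. Each component of Γ projects onto [0,1], so gluing the couplings gives Y′ ≤ Y″. Equality of the laws forces Y′ = Y″, and Γ is their graph. The existence of such couplings is preserved under weak limits of the bounding processes.

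**Proof of Theorem A(a).** Recall that each limit process is the weak limit, as ε → 0, of conditioned Brownian bridges whose endpoints are separated by ε from one another and from any wall.

*One interface on each chord.* Fix a wired arc i and condition on the other clusters. If k ≥ 3, fix any sequence of realisations satisfying (6); then B ⪯ ⊥. If k = 2, then B is the free arc, and B ⪯ 0 or B ⪯ ⊥ according as that arc is flat or not.

Apply both (P) and (D) with a = ε. In each application, take the floor 0 if a flat wall lies below, and ⊥ otherwise. Take the ceiling 2ε if a flat wall lies above, and +∞ otherwise. As ε → 0, both bounds converge to the stated bridge or excursion. The sandwich principle gives convergence.

The conditional limit is the same for every admissible sequence of realisations of the other clusters. This proves asymptotic independence.

*Two wired arcs.* Use the coordinates of arc 1. Let f₀ = 0 if I₂ is flat, and f₀ = ⊥ otherwise. Let g₀ = 3ε if I₁ is flat, and g₀ = +∞ otherwise.

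Starting from ℙ_n, alternately resample 𝒞₂ given 𝒞₁, and 𝒞₁ given 𝒞₂. This preserves their joint law. The chain is that of [BHK], and its continuum counterpart is Brownian Gibbs resampling [CH].

Set Y₁⁰ = g₀. For m ≥ 1, define successively:

- Y₂^m, a bridge from ε to ε conditioned on f₀ < Y₂^m < Y₁^{m−1};
- Y₁^m, a bridge from 2ε to 2ε conditioned on Y₂^m < Y₁^m < g₀.

We claim that after m rounds, jointly, 𝒞₂ ⪯ Y₂^m and γ₁ ⪯ Y₁^m.

When resampling 𝒞₂, we may restrict E to the component of A₂ in the complement of 𝒞₁. The deleted set is still connected. This component is separated from A₁ by γ₁. So, for t in a compact subset of (0,1), the upward vertical segment from any of its points meets γ₁, up to a bounded error.

By induction, hypothesis 2 holds with g = Y₁^{m−1}; for m = 1 it follows from the shape of the domain. Applying (D) conditionally gives 𝒞₂ ⪯ Y₂^m. This is hypothesis 1 for the next update, and (P) gives γ₁ ⪯ Y₁^m. The claim follows.

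The chain (Y₁^m,Y₂^m) is the Gibbs sampler for two bridges, with endpoints 2ε and ε, conditioned on f₀ < Y₂ < Y₁ < g₀. The transition kernel of Y₁^m has a strictly positive density with respect to its invariant law. Indeed, a bridge from ε to ε has positive probability to lie above f₀ and below any two admissible upper paths. So the chain converges in total variation [T].

Let m → ∞ and then ε → 0. Every subsequential limit of (γ₁,γ₂) can be coupled below the stated pair of processes. Exchanging the two arcs gives the matching lower bound. The sandwich principle completes the proof. ∎

**Proof of Theorem A(d).** By (a) and (6), with probability tending to one all boundary clusters stay at distance at least a_n/2 from the edges in question. Given these clusters, the remaining edges have a free law. Apply (1). ∎

**Proof of Theorem A(c).** Let m = ⌊c₀ log n⌋. Select every third lattice column over the middle third of the chord. A column has a *spike* if its m lowest vertices in 𝒞_i form a straight dangling path attached to 𝒞_i from above. The interface runs along both sides of a spike, so it suffices to find one.

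Let 𝒩 be the event that no selected column has a spike, and that in each selected column the lowest vertex of 𝒞_i is more than 2m from B. By (a) and (6), the second condition holds with probability tending to one.

Given a configuration in 𝒩 and a selected column, open the m edges below that lowest vertex. Close all other edges at the m new vertices. The other boundary clusters are unchanged, and the weight is multiplied by at least e^{−Cm}.

The new configuration has exactly one spike in the selected columns. It therefore determines where the modification took place, and it has at most 2^{4m} preimages. Hence

$$c\,n\,e^{-Cm}\,\mathbb P_n(\mathcal N)\le 2^{4m}.$$

For small c₀, this gives ℙ_n(𝒩) → 0. ∎

## 7. Spin interfaces

A ∗-path is a lattice path in which diagonal steps are allowed. Let P_ρ be obtained by colouring the clusters of φ⁰ red independently with probability ρ. For 1/q ≤ ρ ≤ 1−1/q, the red set satisfies the FKG lattice condition, and the same holds for free measures on finite graphs [Hä]. Let θ_m(ρ) be the probability of a red ∗-path from 0 to ∂Λ_m.

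**Lemma 6.** For q ≥ 5, θ_m(1/q) ≤ Ce^{−cm}.

*Proof.* **Step 1: θ_m(1/4) ≤ Cm^{−α} for some α ∈ (0,1).** Start from P_{1/2}. Add a vertex at the centre of each face, join it to the four corners, and colour it red independently with probability 1/2.

This colouring of a triangulation is positively associated. It is invariant under the lattice symmetries and under exchanging the colours, so squares are crossed with probability 1/2. The Russo–Seymour–Welsh theorem for symmetric, positively associated percolation [KT] gives non-red circuits in annuli with probability bounded below. Reveal clusters outwards and use (1) at scales between √m and m. This shows that the red one-arm probability in the triangulation decays polynomially.

We compare with P_{1/4} by a site–bond argument in the spirit of [Ha]. Explore FK clusters from the origin, testing each at most once, when it is ∗-adjacent to an accepted cluster. Accept a cluster if it is red and a fair coin succeeds. If its only contacts with accepted clusters are diagonal, use the colour of one corresponding face centre as the coin. Otherwise use a new coin.

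No centre is used twice. After its first use, one corner is accepted, the opposite corner has been tested, and the other two are nearest neighbours of the accepted corner. So the tests succeed independently with probability 1/4. The accepted set has the law of the red ∗-cluster under P_{1/4}, and it is red-connected in the triangulation. This proves Step 1.

**Step 2: θ_m(1/5) ≤ m^{−10} for large m.** The OSSS inequality for monotonic measures [DRT, Theorem 1.1 and the proof of Lemma 3.2] gives, for ρ ∈ [1/5,1/4],

$$\sum_{x\in\Lambda_m}\operatorname{Cov}_\rho\big(\mathbf 1_{x\text{ red}},\mathbf 1_{0\leftrightarrow\partial\Lambda_m}\big)\ \ge\ \frac{c\,m\,\theta_m(1-\theta_m)}{\sum_{j<m}\theta_j}\ \ge\ c\,m^\alpha\theta_m .$$

Given the FK configuration, each vertex is red with probability ρ. So the left side equals ρ(1−ρ) times the expected total size, within Λ_m, of the pivotal FK clusters. By Russo's formula and (F1), it is at most

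$$m^{\alpha/2}\theta_m'(\rho)+Cm^4e^{-cm^{\alpha/4}}.$$

If θ_m(1/5) > m^{−10}, then (log θ_m)′ ≥ cm^{α/2} throughout [1/5,1/4]. This is impossible for large m.

**Step 3: exponential decay.** Fix a large ℓ. Given a red ∗-path from z₁ = 0 to ∂Λ_m, proceed as follows. Reveal the FK clusters meeting z_j+Λ_ℓ, with their colours. Let d_j be 3ℓ+1 plus their largest sup-distance from z_j. Let z_{j+1} be the vertex following the last vertex of the path within 3ℓ of the revealed set. Stop, at index J, when there is no such vertex.

Then ‖z_{j+1}−z_j‖_∞ ≤ d_j and Σ_{j≤J} d_j ≥ m. For j < J, the event F_j that z_j starts a red ∗-path to distance ℓ occurs.

We sum over all possible sequences (z_j). Each new point is more than 3ℓ from the revealed set, and the unrevealed edges have a free law. By (1), (F1) and Step 2, conditionally on the past,

$$P(F_j)\le2\ell^{-10},\qquad P(d_j\ge d)\le Ce^{-cd}\quad(d\ge6\ell).$$

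There are at most (2d_j+1)² choices of z_{j+1}. For large ℓ, again conditionally on the past,

$$E\big[(2d_j+1)^2e^{d_j/\ell}\mathbf 1_{F_j}\big]\le\tfrac12,\qquad E\big[e^{d_j/\ell}\big]\le C.$$

Summing over J gives θ_m(1/q) ≤ Ce^{−m/ℓ}. ∎

The next lemma is a variant of an inequality of Schonmann [S].

**Lemma 7.** In the free Potts model on a finite graph, conditioning a vertex set T to have colour j stochastically decreases the set of vertices of colour i ≠ j.

*Proof.* Let R be the set of vertices of colour i. Given R, the probability that T has colour j is

$$\mathbf 1_{R\cap T=\varnothing}\,E\big[(q-1)^{-N_T}\big].$$

Here N_T counts the clusters meeting T in the FK model with cluster weight q−1 on the complement of R. This expression is decreasing in R, and R is positively associated. ∎

**Proof of Theorem B.** Fix a vertex z of the domain. We show that w.o.p. the following two things do not both occur: z is at sup-distance between 5r and 6r from 𝒞_i, and z starts a ∗-path of colour i to distance r.

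Work on the event of Lemma 4. If z is this close to 𝒞_i, at most one other boundary cluster 𝒞_j can meet z+Λ_{4r}, and the index j is determined by the position of z. This is trivial for k = 2 and follows from (6) for k ≥ 3.

Condition on all boundary clusters except 𝒞_j, and suppose they avoid z+Λ_{4r}. The remaining spins follow a free Potts measure conditioned on A_j having colour j. Add to the graph the part of z+Λ_{4r} outside the domain, and condition the new vertices to have colour j as well. They attach only to A_j, so the law of the original spins is unchanged.

By Lemma 7, removing the conditioning can only increase the probability of the colour-i path. By (1), (F1) and Lemma 6, that probability is then at most Ce^{−cr}.

A union bound shows that w.o.p. the colour-i ∗-cluster of A_i lies within Cr of 𝒞_i. Each point of the Peierls contour is adjacent to this ∗-cluster. It is also adjacent to a vertex joined to another arc by a ∗-path avoiding colour i, and γ_i separates that vertex from 𝒞_i. So the contour lies within Cr of γ_i. Since it is a curve joining the two ends of A_i, parts (a) and (b) transfer to it. ∎
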